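# Positivity of the relative Bergman kernel from one $\bar\partial$-equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to S$ be a smooth projective family and let $L$ be a line bundle on $X$ with a singular semipositive metric. We give a short proof that the fibrewise Bergman kernel metric on $K_{X/S}+L$ is semipositive. One application of Hörmander's classical estimate, with the reproducing kernel as datum, shows that a radial mean of the kernel increases with the radius. The conclusion holds on every fibre. We compute no curvature and use no form of the Ohsawa–Takegoshi theorem.

## 1. Introduction

### The theorem

Let $f:X\to S$ be a holomorphic submersion with $n$-dimensional fibres $X_s$. Let $(L,h)$ be a singular Hermitian line bundle on $X$ with semipositive curvature current. A *chart* will mean product coordinates $(s,z)$ in which $f(s,z)=s$, together with a holomorphic frame of $L$. In a chart, $h=e^{-\varphi}$ with $\varphi$ plurisubharmonic (psh). We allow psh functions to be identically $-\infty$ on a component.

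For a form $\sigma=g\,dz_1\wedge\dots\wedge dz_m$ on an $m$-dimensional manifold, $|\sigma|^2$ denotes the coordinate-independent measure $|g|^2d\lambda(z)$, where $\lambda$ is Lebesgue measure. Let $A_s$ be the Hilbert space of holomorphic $L$-valued $n$-forms on $X_s$ with
$$\|\sigma\|^2=\int_{X_s}|\sigma|^2e^{-\varphi}<\infty .$$
For $x$ in a chart, write $\sigma(x)$ for the coefficient of $\sigma$ at $x$. The Bergman kernel is
$$K(x)=\sup\{|\sigma(x)|^2:\ \sigma\in A_{f(x)},\ \|\sigma\|\le1\}.$$
The functions $1/K$ define the metric $h_B$ on $K_{X/S}+L$.

**Theorem.** *Suppose that $f$ is a smooth projective family, or that $X$ is Stein. Then $\log K$ is psh in every chart. In particular, $h_B$ has semipositive curvature current on each component of $X$ on which $K\not\equiv0$.*

The projective case is the main theorem of Tsuji [T, Theorem 1.4]. On a component where $K\equiv0$ the metric $h_B$ is not defined. The base may have any dimension and the singularities of $h$ are arbitrary. No fibre is excluded, and $K$ is not modified on any null set. The Stein case contains the theorems of Maitani–Yamaguchi [MY] and Berndtsson [B1] on pseudoconvex domains; the latter is the input of [T].

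### Known proofs

The proofs I know follow three routes.

1. **Second variation.** Maitani–Yamaguchi [MY] and Berndtsson [B1, B2] differentiate the kernel or the $L^2$ metric twice in a smooth situation; see [C, §3.4] for a recent account. Tsuji [T] proposed a reduction of the projective case to [B1]. Berndtsson and Păun [BP] gave a complete proof for singular $h$, and also treated singular fibres. This route needs smooth dependence on parameters and a reduction to families where that dependence is available.

2. **$L^2$ extension.** Guan and Zhou [GZ] deduced the plurisubharmonic variation in a few lines from the Ohsawa–Takegoshi theorem with optimal constant [Bł, GZ]; see also [HPS]. The difficulty then lies in that extension theorem, which can in turn be deduced from Berndtsson's theorems [BL]. Deng, Wang, Zhang and Zhou [DWZZ] showed that a non-optimal universal constant suffices if one applies the extension theorem on all fibre powers of $X$.

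3. **Converses of Hörmander's theorem.** Deng, Ning, Wang and Zhou [DNWZ] observed that Hörmander's estimate passes from the total space to the direct image. For smooth metrics they recovered positivity from it by the Bochner–Kodaira identity and a localization argument. Liu [L] and Matsumura [M] extended the converse to singular metrics by convolution. Together with [IMW], this recovers the positivity of direct images up to equality almost everywhere [M].

### What is new

The theorem is known, and the contribution is the proof. Its core is the inequality
$$\int_{|t|<1}(2|t|^2-1)\,K(t)\,d\lambda(t)\ \ge\ 0 \tag{1}$$
for the kernel along a holomorphic disc. It follows from one explicit $\bar\partial$-equation and one integration by parts in one variable. Its left side is, up to a positive constant, the derivative of a radial mean of $K$ with respect to the radius.

The closest work is route 3. The idea of solving $\bar\partial$ on the total space with fibrewise holomorphic data comes from [DNWZ]. The papers [L, M] use a dual form of Hörmander's estimate, whose analogue here would be
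$$\int\psi_{t\bar t}\,|b|^2Ke^{\psi}\le\int|b_{\bar t}|^2Ke^{\psi}.$$
They regularize the unknown metric and then extract its curvature. We instead take the test function $b=e^{-\psi}$, which does not involve the unknown metric. The inequality becomes $\int K\,(e^{-\psi})_{t\bar t}\ge0$, and this is (1) when $e^{-\psi}=(1-|t|^2)^2$. This paragraph is only motivation; Section 3 proves (1) directly.

The simplification relative to each route is as follows.

- Compared with route 1, the kernel is never differentiated and the family is never trivialized.
- Compared with route 2, there is no extension theorem with estimates. So there is no twisted estimate, no cutoff concentrating on a fibre, no ODE for a sharp constant, and no fibre power.
- Compared with route 3, there is no direct image sheaf, no regularization of the unknown metric, no Bochner formula on the base, and no localization. The conclusion is also pointwise.

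The remaining steps are routine and not new. Monotone approximation and twisting by harmonic functions are used as in [B1], and the removal of divisors as in [BP, §2].

## 2. Standard tools

We use three classical facts about a Stein manifold $M$ of dimension $m$.

**(H) Hörmander's estimate** [D, Ch. VIII, Theorem 6.1]. Let $\Phi$ be smooth and strictly psh on $M$. Let $\beta$ be a smooth $(0,1)$-form, with pointwise norm $|\beta|_\Phi$ dual to the Levi form $(\Phi_{j\bar k})$. Let $w$ be an $(m,0)$-form with $L^2_{\rm loc}$ coefficients such that $\bar\partial(\beta\wedge w)=0$. Then there is an $(m,0)$-form $u$ with
$$\bar\partial u=\beta\wedge w,\qquad \int_M|u|^2e^{-\Phi}\le\int_M|\beta|_\Phi^2\,|w|^2e^{-\Phi},$$
provided the right side is finite.

**(R) Regularization** [FN, Theorem 5.5]. Every psh function on $M$ is the pointwise limit of a decreasing sequence of smooth strictly psh functions.

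**(S) Basic Stein theory** (see [H, Ch. V and VII]). The manifold $M$ is an increasing union of relatively compact Stein open sets. A holomorphic section of a line bundle over a closed submanifold, for instance a point, extends holomorphically to $M$; no bound is asserted. Closed submanifolds of $M$, preimages of discs under holomorphic functions, and complements of zero sets of holomorphic sections of line bundles are Stein.

We also need the usual normal families argument. Until the last step of Section 5, $L$ is trivial and $\varphi$ is a global psh function.

**Lemma 1.** *Let $f:Y\to S$ be a submersion and let $\varphi$ be psh on $Y$.*

*(a) For any two charts and any $c\in\mathbb C$, the function*
$$Q_c(x,y)=\sup\{|\sigma(x)+c\,\sigma(y)|^2:\ \sigma\in A_{f(x)},\ \|\sigma\|\le1\}$$
*is finite and upper semicontinuous on $\{f(x)=f(y)\}$. In particular, taking $c=0$, $K$ is upper semicontinuous and locally bounded.*

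*(b) If open sets $Y^j$ increase to $Y$ and psh functions $\varphi_j$ on $Y$ decrease to $\varphi$, then the kernels $K_j$ of $(Y^j,\varphi_j)$ decrease pointwise to $K$.*

*Proof.* Let $s_j\to s$, and let $\sigma_j$ be holomorphic $n$-forms on $Y^j\cap Y_{s_j}$ with $\int|\sigma_j|^2e^{-\varphi_j}\le1$. Since $\varphi_j\le\varphi_1$ and $\varphi_1$ is locally bounded above, the mean value inequality bounds the coefficients of the $\sigma_j$ locally uniformly. By Montel's theorem, along a subsequence these coefficients converge locally uniformly in $z$, in each of countably many charts covering $Y_s$. The limits define a holomorphic form $\sigma$ on $Y_s$. Moreover,
$$\limsup_j\varphi_j(s_j,z)\le\inf_i\varphi_i(s,z)=\varphi(s,z).$$
So Fatou's lemma, with a partition of unity, gives $\|\sigma\|\le1$.

Apply this to almost extremal forms. The case $Y^j=Y$, $\varphi_j=\varphi$ gives (a). The case $s_j=s$ gives $\limsup K_j\le K$, while restriction of forms gives $K_j\ge K_{j+1}\ge K$. ∎

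## 3. The key inequality

In Sections 3 and 4, $Y$ is a Stein manifold, $t:Y\to D$ is a submersion onto a disc $D\subset\mathbb C$, and $\varphi$ is psh on $Y$. We assume that there is a distinguished chart $(t,z)\in D\times B$ over all of $D$, where $B\subset\mathbb C^n$ is a ball centred at $0$. Put $x_t=(t,0)$ and $K(t)=K(x_t)$. Integrals in $t$ are taken with respect to Lebesgue measure.

**Proposition 2.** *If $\varphi$ is smooth and strictly psh and $\{|t|\le r\}\subset D$, then*
$$\int_{|t|<r}(2|t|^2-r^2)\,K(t)\ge0 .$$

*Proof.* Rescale $t$ so that $r=1$, and replace $Y$ by the Stein manifold lying over $\Delta=\{|t|<1\}$. By Lemma 1, $K$ is bounded on $\Delta$. Put $\rho=1-|t|^2$.

**The datum.** Let $k_t\in A_t$ represent evaluation at $x_t$, so that
$$k_t(x_t)=\|k_t\|^2=K(t).$$
For $y\in Y_t$ in any chart, the definition of $K$ and polarization give
$$|k_t(y)|^2\le K(t)K(y),\qquad k_t(y)=\tfrac14\sum_{c^4=1}\bar c\,Q_c(x_t,y).$$
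By Lemma 1, the $(n+1,0)$-form $w=\rho^{-2}\,dt\wedge k_t$ on $Y$ therefore has locally bounded Borel coefficients. These are holomorphic in the fibre variables. Hence $\bar\partial(d\bar t\wedge w)=0$: the factor $d\bar t$ kills the $\bar t$-derivative, so no further regularity in $t$ is needed.

**The solution.** Put $\Phi=\varphi-2\log\rho$. Since $(-2\log\rho)_{t\bar t}=2\rho^{-2}$, we have $|d\bar t|_\Phi^2\le\rho^2/2$. By (H) and Fubini's theorem, there is a form $u=dt\wedge u_t$ with $\bar\partial u=d\bar t\wedge w$ and
$$\int_\Delta\rho^2\|u_t\|^2\ \le\ \int_\Delta\frac{\rho^2}{2}\cdot\rho^{-4}\|k_t\|^2\cdot\rho^2\ =\ \frac12\int_\Delta K. \tag{2}$$
In a chart write $u=U\,dt\wedge dz$. The equation says that, as distributions,
$$\bar\partial_zU=0,\qquad U_{\bar t}=\rho^{-2}k_t .$$
The first equation and (2) show that $u_t\in A_t$ for almost every $t$.

In the distinguished chart put $v(t)=\int_BU(t,z)\theta(z)\,d\lambda(z)$, where $\theta\in C_c^\infty(B)$ is radial with integral $1$. By the mean value property, $v(t)=u_t(x_t)$ for almost every $t$, and
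$$v_{\bar t}=\rho^{-2}K\ \text{ as distributions},\qquad |v|^2\le K\,\|u_t\|^2\ \text{ a.e.} \tag{3}$$
In particular $\rho v\in L^2(\Delta)$.

**Integration by parts.** Test the equation in (3) against the compactly supported Lipschitz function $(\rho^2-\varepsilon)_+$. Since $(\rho^2)_{\bar t}=-2t\rho$, dominated convergence as $\varepsilon\downarrow0$ gives
$$\int_\Delta K=2\int_\Delta t\rho\,v .$$
By (3), $2|t\rho v|\le|t|^2K+\rho^2\|u_t\|^2$. With (2) we obtain
$$\int_\Delta K\ \le\ \int_\Delta|t|^2K+\frac12\int_\Delta K,$$
which is the assertion. ∎

## 4. Subharmonicity on a disc

**Proposition 3.** *For every psh $\varphi$, the function $\log K(t)$ is subharmonic on $D$ (possibly identically $-\infty$).*

*Proof.* For a bounded Borel function $g$, consider the mean
$$M_g(r)=\frac{2}{\pi r^4}\int_{|t|<r}(r^2-|t|^2)\,g(t).$$
It is an average against a probability measure. It is $C^1$ in $r>0$, with
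$$M_g'(r)=\frac{4}{\pi r^5}\int_{|t|<r}(2|t|^2-r^2)\,g(t). \tag{4}$$
We claim that
$$K(0)\le M_K(r)\qquad\text{whenever }\{|t|\le r\}\subset D. \tag{5}$$

By (S) and (R), choose Stein open sets $Y^j\Subset Y$ increasing to $Y$, and smooth strictly psh functions $\varphi_j\downarrow\varphi$ on $Y$. Let $K_j$ be the kernel of $(Y^j,\varphi_j)$. Choose a disc $D'$ with $\{|t|\le r\}\subset D'\Subset D$. For large $j$, the set $Y^j$ contains $D'\times\frac12B$, so Proposition 2 applies to the part of $Y^j$ over $D'$. By (4), $M_{K_j}$ is nondecreasing on $(0,r]$. Hence
$$\liminf_{t\to0}K_j(t)\le M_{K_j}(r). \tag{6}$$

Let $\sigma\in A_0$ with $\|\sigma\|\le1$. By (S), extend $dt\wedge\sigma$ from $Y_0$ to a holomorphic form $dt\wedge F_t$ on $Y$. Take a continuous compactly supported function $\chi:Y\to[0,1]$ equal to $1$ on $Y^j$, and put
$$N(t)=\int_{Y_t}\chi\,|F_t|^2e^{-\varphi_j}.$$
The function $N$ is continuous, because the integrand is continuous with compact support and $t$ is a submersion. Also $N(0)\le1$, because $\varphi_j\ge\varphi$. By the definition of $K_j$,
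$$|F_t(x_t)|^2\le N(t)K_j(t).$$
Letting $t\to0$ and using (6), we get $|\sigma(x_0)|^2\le M_{K_j}(r)$. Now take the supremum over $\sigma$ and let $j\to\infty$. Lemma 1(b) and dominated convergence give (5).

By translation, (5) holds about every point of $D$. For a holomorphic polynomial $p$, replacing $\varphi$ by the psh function $\varphi-\operatorname{Re}p(t)$ replaces $K$ by $Ke^{-\operatorname{Re}p}$. This upper semicontinuous function therefore also satisfies (5) about every point, so it obeys the maximum principle.

Thus, if $\log K\le\operatorname{Re}p$ on the boundary of a closed disc in $D$, the same inequality holds inside. For an upper semicontinuous function this characterizes subharmonicity [H, Theorem 1.6.3]. ∎

## 5. Proof of the Theorem

**The case of Stein $X$ and trivial $L$.** By Lemma 1, $\log K$ is upper semicontinuous. Let $t\mapsto(s(t),z(t))$, $t\in D$, be an affine disc relatively compact in a chart, and put
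$$Y=\{(t,y)\in D\times X:\ f(y)=s(t)\}.$$
Since $f$ is a submersion, $Y$ is a closed submanifold of $D\times X$, hence Stein, and $t:Y\to D$ is a submersion with fibres $X_{s(t)}$. The pullback of $\varphi$ to $Y$ is psh. The coordinates $(t,z-z(t))$ give a distinguished chart $D\times B$ for a small ball $B$, and in this chart $K(t)=K(s(t),z(t))$. By Proposition 3, $\log K$ is subharmonic along the disc. So $\log K$ is psh.

**The general case.** A change of chart adds a pluriharmonic function to $\log K$. It therefore suffices to work in one chart near a given point $x_0\in X$.

If $f$ is projective, shrink $S$ to a ball about $f(x_0)$ over which $X$ is a closed submanifold of $\mathbb P^N\times S$. Choose a hyperplane $H$ with $x_0\notin H\times S$. Then $X'=X\setminus(H\times S)$ is a closed submanifold of $\mathbb C^N\times S$, hence Stein. If $X$ is already Stein, put $X'=X$.

By (S), $L|_{X'}$ has a holomorphic section $e$ with $e(x_0)\ne0$. The set $X''=X'\setminus\{e=0\}$ is a Stein neighbourhood of $x_0$ on which $L$ is trivial.

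The kernels of $X''$ and $X$ agree at every $x\in X''$. Indeed, the kernel at $x$ depends only on the connected component of the fibre through $x$. Each removal deletes from this component an analytic subset, which is proper because it misses $x$. Such a subset has measure zero. Holomorphic forms of finite norm extend across it by the $L^2$ Riemann extension theorem, since $e^{-\varphi}$ is locally bounded below by a positive constant.

The first case, applied to $X''$, now shows that $\log K$ is psh near $x_0$. ∎
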